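\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\NN}{\mathbf{N}^+}
\newcommand{\TT}{\mathbf{T}}

\begin{document}

\title[Regular polygons and Poissonian pair correlations]{Regular polygons and the number of gaps of sequences with Poissonian pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence $(x_n)$ on the torus has Poissonian pair correlations if, for each $s>0$, its first $N$ terms form $2sN+o(N)$ ordered pairs at distance less than $s/N$. Aistleitner, Lachmann, Leonetti, and Minelli showed by a random construction that the number of distinct gap lengths of such a sequence can grow arbitrarily slowly.

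We give a short deterministic proof of their theorem. The sequence lists the vertices of suitable regular polygons, and its close pairs are counted by means of B\'ezout's identity. Its terms are explicit and pairwise distinct rational numbers.
\end{abstract}

\maketitle

\section{Introduction}

Write $\TT=\mathbf{R}/\mathbf{Z}$ for the torus and $|z|$ for the distance between $z$ and the closest integer. Given a sequence $x=(x_n)$ in $\TT$, put
$$
R(N,r):=\#\{1\le i\neq j\le N: |x_i-x_j|<r\}
\quad\text{and}\quad
F_{x,N}(s):=\frac{R(N,s/N)}{N}.
$$
One says that $x$ has \emph{Poissonian pair correlations} if $F_{x,N}(s)\to 2s$ as $N\to\infty$, for every real $s>0$. This property forces uniform distribution \cite{ALP,GL}. Known examples include $\sqrt n$ modulo $1$ with the squares omitted \cite{EMV}, and the fractions with prime denominators \cite{XZ}.

For $N\ge 2$, arrange $x_1,\ldots,x_N$ in cyclic order, and call the $N$ distances between consecutive terms the \emph{gap lengths}. Let $g(N)$ be the number of values they take, and let $\varphi(N)$ be the largest number of times that a single value occurs. Thus $g(N)\ge N/\varphi(N)$.

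Larcher and Stockinger \cite{LS} proved that Poissonian pair correlations imply $g(N)\to\infty$; see \cite{FW} for other limiting functions. Aistleitner, Lachmann, Leonetti, and Minelli obtained the following refinement \cite[Theorem 1.2]{ALLM}.

\begin{theorem}\label{thm:mult}
Every sequence with Poissonian pair correlations satisfies $\varphi(N)=o(N)$, and hence $g(N)\to\infty$, as $N\to\infty$.
\end{theorem}

Larcher asked for a rate of divergence, see \cite[Question 1.3]{ALLM} and \cite[Problem 4]{LSsurvey}.

\begin{question}
Is there a function tending to infinity which is a lower bound for $g$ for all sequences with Poissonian pair correlations?
\end{question}

The main theorem of \cite{ALLM}, namely Theorem 1.4 there, says that there is none. The purpose of this note is to prove that theorem in a simpler way. The proof also gives distinct terms, which the original statement does not require.

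\begin{theorem}\label{thm:main}
For every $f:\NN\to\NN$ tending to infinity, there is a sequence of pairwise distinct rational points of $\TT$ which has Poissonian pair correlations and satisfies $g(N)\le f(N)$ for all large $N$.
\end{theorem}

The only earlier proof known to us is the one in \cite{ALLM}. It draws random points from dyadic grids and treats their pair correlations by mean and variance estimates and the Borel--Cantelli lemma. It then inserts deterministic blocks to break up the long gaps, and a further argument shows that these blocks leave the pair correlations unchanged. Here all of these steps are replaced by one count of the differences between two regular polygons. The same polygons produce the pair correlations and rule out long gaps. No probability is used, and all we need about the distribution of primes is that there are infinitely many.

Several ingredients have precedents. The way we bound $g(N)$, by placing the points between a coarse grid and a fine one, is taken from \cite{ALLM}, where the standard monotonicity argument of Claim \ref{claim:ppc} also appears. The closest relative of our construction is the theorem of Xiong and Zaharescu \cite{XZ} on prime denominators. In contrast with their setting, we use very few primes and refine each polygon by repeated bisection, as in the van der Corput sequence; this is what keeps $g(N)$ small. In the background is the Palm--Khintchine principle that a superposition of many sparse independent point processes is nearly Poisson. Lastly, Tan, Zhang, and Zhou \cite{TZZ} recently derandomized a nested dyadic model to combine Poissonian pair correlations with a different regularity property, low discrepancy. The existence of such sequences was also shown by Porath \cite{Porath}, whose work we know only through its description in \cite{TZZ}.

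Theorem \ref{thm:main} is proved in Section \ref{sec:main}, which can be read on its own. For completeness, Section \ref{sec:mult} gives the argument of \cite{ALLM} for Theorem \ref{thm:mult} in a direct form.

\subsection{Notations}
We write $\NN$ for the set of positive integers, and the symbols $o$ and $\sim$ have their usual meaning. For $u\in\NN$, let $H_u:=\{0,1/u,\ldots,(u-1)/u\}$ be the subgroup of $\TT$ of order $u$. A \emph{regular $u$-gon} is a coset $\alpha+H_u$, and its elements are its \emph{vertices}.

\section{Proof of Theorem \ref{thm:mult}}\label{sec:mult}

Fix $m\in\NN$. The gap lengths add up to at most $1$, so a length $\ell\ge m/N$ occurs at most $N/m$ times. If $\ell<m/N$, then $(j-1)/m\le N\ell<j/m$ for some $j\in\{1,\ldots,m^2\}$. In this case each gap of length $\ell$ gives a pair which is counted in $F_{x,N}(j/m)$ but not in $F_{x,N}((j-1)/m)$, where $F_{x,N}(0)=0$. Therefore
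$$
\frac{\varphi(N)}{N}\le \frac1m+\max_{1\le j\le m^2}\left(F_{x,N}\Big(\frac jm\Big)-F_{x,N}\Big(\frac{j-1}m\Big)\right).
$$
The right-hand side tends to $3/m$ as $N\to\infty$, and $m$ was arbitrary. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The sequence is built in stages. After each stage its terms form $k$ regular polygons of comparable size, the $i$th of which has $2^mp_i$ vertices for some $m$ and a fixed prime $p_i$. A stage either doubles one polygon or starts a new one. The pair correlations are Poissonian as long as $k\to\infty$, however slowly, while the number of gap lengths is bounded in terms of $p_1,\ldots,p_k$ alone. So it is enough to start new polygons very rarely.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take primes $p_1<p_2<\cdots$ with $p_i>2^i$, and set $P_k:=p_1\cdots p_k$. Since $f$ tends to infinity, there are positive integers $m_1\le m_2\le\cdots$ such that
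\begin{equation}\label{eq:threshold}
f(N)\ge 2P_k^2\quad\text{whenever } N\ge 2^{m_k}.
\end{equation}
Let $d_1<d_2<\cdots$ be the elements of
$$
D:=\{2^mp_i: i\ge1,\ m\ge m_i\},
$$
and attach to each $d=2^mp_i\in D$ the regular $d$-gon
$$
V(d):=\frac1{p_i^2}+H_d=\left\{\frac{2^m+ap_i}{2^mp_i^2}: 0\le a<d\right\}\subseteq\TT.
$$
Then $V(d)\subseteq V(2d)$. Polygons attached to different primes are disjoint, because the reduced denominator of every vertex of $V(2^mp_i)$ has odd part $p_i^2$.

The sequence $x$ is defined by the following rule:
\begin{quote}
\emph{At stage $t=1,2,\ldots$, list those vertices of $V(d_t)$ which have not been listed before, in any order.}
\end{quote}

Let $N_t$ be the number of terms listed in the first $t$ stages, and let $k=k_t$ be the largest index with $2^{m_k}p_k\le d_t$. For $i\le k$, let $u_i$ be the largest number of the form $2^mp_i$ not exceeding $d_t$. Then $u_i\in D$, and we have the disjoint union
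\begin{equation}\label{eq:union}
\{x_1,\ldots,x_{N_t}\}=V(u_1)\sqcup\cdots\sqcup V(u_k),
\quad\text{with } d_t/2<u_i\le d_t.
\end{equation}
In particular, $N_t=u_1+\cdots+u_k>k_td_t/2$. Since $k_t\to\infty$ and stage $t$ adds at most $d_t$ terms, it follows that
\begin{equation}\label{eq:small}
d_t=o(N_t)\quad\text{and}\quad N_{t-1}\sim N_t,\quad\text{as }t\to\infty.
\end{equation}

\begin{claim}\label{claim:two}
(\emph{Close pairs from two polygons.})
Let $U$ be a regular $u$-gon, let $V$ be a regular $v$-gon, and let $0<r<1/2$. Then
$$
\bigl|\,\#\{(y,z)\in U\times V: |y-z|<r\}-2ruv\,\bigr|\le\gcd(u,v).
$$
\end{claim}

\begin{proof}
Put $L:=\operatorname{lcm}(u,v)$. By B\'ezout's identity, the homomorphism $(y,z)\mapsto y-z$ maps $H_u\times H_v$ onto $H_L$, so each fiber has $uv/L=\gcd(u,v)$ elements. Hence, as $(y,z)$ ranges over $U\times V$, the difference $y-z$ runs exactly $\gcd(u,v)$ times through a regular $L$-gon. The arc $(-r,r)$ contains between $2rL-1$ and $2rL+1$ of its vertices. Multiplying by $\gcd(u,v)$ gives the claim.
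\end{proof}

\begin{claim}\label{claim:ppc}
(\emph{Pair correlations.})
For every $s>0$, we have $F_{x,N}(s)\to2s$ as $N\to\infty$.
\end{claim}

\begin{proof}
We first count the close pairs in \eqref{eq:union}. Let $0<r\le1/d_t$. Distinct vertices of $V(u_i)$ are at distance at least $1/u_i\ge r$, so only pairs from different polygons contribute to $R(N_t,r)$. For $i<j$, the number $\gcd(u_i,u_j)$ is a power of $2$ dividing $u_j$, and so it is at most $u_j/p_j\le d_t/2^j$. Claim \ref{claim:two} therefore gives
$$
\Bigl|R(N_t,r)-2r\sum_{i\ne j}u_iu_j\Bigr|
\le 2\sum_{i<j}\gcd(u_i,u_j)
\le 2d_t\sum_{j\ge1}\frac{j-1}{2^j}=2d_t.
$$
Since $\sum_{i\neq j}u_iu_j=N_t^2-\sum_iu_i^2$ and $\sum_iu_i^2\le d_tN_t$, we obtain
\begin{equation}\label{eq:stage}
\bigl|R(N_t,r)-2rN_t^2\bigr|\le 2d_t(1+rN_t)
\quad\text{for all }t\ge1\text{ and }0<r\le 1/d_t.
\end{equation}

Now fix $s>0$, let $N\to\infty$, and define $t$ by $N_{t-1}<N\le N_t$. Then
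$$
R(N_{t-1},s/N)\le NF_{x,N}(s)\le R(N_t,s/N).
$$
By \eqref{eq:small} we have $N_{t-1}\sim N\sim N_t$ and $d_{t-1}<d_t=o(N)$. Thus, for large $N$, estimate \eqref{eq:stage} applies with $r=s/N$ to both $t-1$ and $t$. It shows that the two outer terms are $2sN+o(N)$, as required.
\end{proof}

\begin{claim}\label{claim:gaps}
(\emph{Counting the gap lengths.})
For every $N>N_1$, we have $g(N)\le f(N)$.
\end{claim}

\begin{proof}
Let $N_{t-1}<N\le N_t$ with $t\ge2$, and put $k:=k_t$. Let $u=2^ep_1$ be the largest number of this form which is strictly less than $d_t$. Since $d_t>d_1=2^{m_1}p_1$, we have $u\in D$ and $u<d_t\le 2u$.

The polygon $V(u)$ was completed before stage $t$, so it is contained in $\{x_1,\ldots,x_N\}$. Hence all gap lengths lie in $(0,1/u]$.

On the other hand, each of $x_1,\ldots,x_N$ is a vertex of some $V(2^mp_i)$ with $i\le k$ and $2^mp_i\le d_t\le 2^{e+1}p_1$. This forces $m\le e+1$, so the denominator $2^mp_i^2$ divides $2uP_k^2$. Hence all gap lengths are integer multiples of $1/(2uP_k^2)$.

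The interval $(0,1/u]$ contains exactly $2P_k^2$ such multiples, so $g(N)\le 2P_k^2$. Finally,
$$
N\ge u\ge d_t/2\ge 2^{m_k}p_k/2\ge 2^{m_k},
$$
and \eqref{eq:threshold} yields $2P_k^2\le f(N)$.
\end{proof}

The terms of $x$ are rational and pairwise distinct by construction, so Claims \ref{claim:ppc} and \ref{claim:gaps} prove the theorem.
\end{proof}

\end{document}
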